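\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Optimal smoothing for fractional NLS]{Optimal smoothing for the fractional Schr\"odinger equation on the torus and the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact amount of nonlinear smoothing for the cubic Schr\"odinger equation with dispersion $(-\Delta)^\alpha$, $\frac12<\alpha\le1$, on the torus and on the real line. For every $s>\frac{1-\alpha}2$ the nonlinear part of an $H^s$ solution gains $\min(2\alpha-1,2s+\alpha-1)$ derivatives, endpoint included. This holds for all times, with polynomial bounds, in the focusing and the defocusing case. It removes the regularity restrictions and the endpoint losses from the theorems of Erdo\u{g}an, G\"urel and Tzirakis. Neither the gain nor the range of $s$ can be improved, even by frequency dependent phase corrections. On the torus we also prove a converse: for $r\ge\frac\alpha2$, the nonlinear part lies in $H^{r+2\alpha-1}$ if and only if the initial datum lies in $H^r$.
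\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{sch}
\left\{\begin{array}{l}
iu_t+(-\Delta)^\alpha u=\mu|u|^2u,\quad x\in\K,\quad t\in\R,\\
u(0)=u_0\in H^s(\K),
\end{array}\right.
\end{equation}
where $\frac12<\alpha\le1$, and $\K$ is either $\T=\R/2\pi\Z$ or $\R$. The sign $\mu=1$ is focusing and $\mu=-1$ is defocusing. For $\alpha=1$ this is the cubic NLS. The fractional equation originates in Laskin's quantum mechanics over L\'evy paths \cite{las}, and it is a continuum limit of lattice models with long range interactions \cite{kls}.

Bourgain \cite{bou} solved the periodic problem with $\alpha=1$ in $L^2$. For $\alpha<1$ the relevant index is
$$s_c=\frac{1-\alpha}2.$$
Local wellposedness was proved in \cite{det} for $s>s_c$ on $\T$, and in \cite{chkl} for $s\ge s_c$ on both $\T$ and $\R$. Megretski and Skouloudis \cite{ms} showed that the defocusing periodic problem is globally wellposed for $s\ge s_c$.

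We are interested in the regularity of the nonlinear part of the solution,
$$
w(t)=u(t)-e^{it(-\Delta)^\alpha-i\mu Pt}u_0 ,
$$
where $P=\frac1\pi\int|u_0|^2dx$ on $\T$ and $P=0$ on $\R$. One says that $w$ gains $a$ derivatives if $w\in C^0_tH^{s+a}_x$. On $\T$, every gain $a<\min(\alpha-\frac12,2s+\alpha-1)$ was obtained in \cite{talbot} for $\alpha=1$ and in \cite{det} for $\alpha<1$. Kappeler, Schaad and Topalov \cite{kst} used integrability to gain a full derivative for the defocusing cubic NLS when $s\ge2$. The work closest to the present one is that of Erdo\u{g}an, G\"urel and Tzirakis \cite{egt}. They proved local in time smoothing in the ranges
\begin{align*}
&s>\tfrac34-\tfrac\alpha2,\quad a\le2\alpha-1,\quad a<2s+\alpha-1&&\text{on }\T,\\
&s>\tfrac12,\quad a<2\alpha-1&&\text{on }\R,
\end{align*}
with global bounds for $s\ge\alpha$, and they suggested that the condition on $s$ could be relaxed on $\R$. For $\alpha=1$ on $\R$ the range $a<\min(2s,1)$ is known, see \cite{cs}. Higher power nonlinearities on $\T$ are treated in \cite{mcc}.

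Smooth solutions of \eqref{sch} conserve the mass and the energy,
\begin{equation}\label{conserve}
\int|u|^2dx,\qquad \int\big||\nabla|^\alpha u\big|^2dx-\frac\mu2\int|u|^4dx .
\end{equation}
Since $\alpha>\frac12$, the Gagliardo--Nirenberg inequality shows that these control the $H^\alpha$ norm for both signs.

We now state the results. Throughout, $\alpha\in(\frac12,1]$ is fixed, $\mu$ is either sign, and
$$
a(s)=\min(2\alpha-1,\,2s+\alpha-1).
$$
The second entry is the smaller one exactly when $s<\frac\alpha2$, and $a(s)>0$ exactly when $s>s_c$.

\begin{theorem}\label{thm:1}
Consider \eqref{sch} on $\T$ or $\R$, and let $s>s_c$. For every $u_0\in H^s$ the solution is global and $w\in C^0(\R;H^{s+a(s)})$. There is a time $T>0$, depending only on $\alpha$, $s$ and $\|u_0\|_{H^s}$, such that
$$
\sup_{|t|\le T}\|w(t)\|_{H^{s+a(s)}}\les\|u_0\|_{H^s}^3 .
$$
Moreover, there are $\kappa=\kappa(\alpha,s)$ and $C=C(\alpha,s,\|u_0\|_{H^s})$ such that
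$$
\|u(t)\|_{H^s}+\|w(t)\|_{H^{s+a(s)}}\le C\la t\ra^\kappa,\qquad t\in\R .
$$
\end{theorem}

On $\T$, this increases the gain of \cite{det} by a factor of up to two in the interval $\frac14<s\le\frac34-\frac\alpha2$, which \cite{egt} does not reach. It also supplies the endpoint $a=2s+\alpha-1$, which is excluded in both papers. On $\R$, it lowers the condition $s>\frac12$ of \cite{egt} to $s>s_c$ and removes the loss at $a=2\alpha-1$.

The next theorem shows that the gain and the range of $s$ are optimal. We formulate it for
$$
d_r(u_0,t)=\big\|\la\xi\ra^r\big(|\wh u(t,\xi)|-|\wh u_0(\xi)|\big)\big\|_{L^2_\xi}.
$$
This quantity is at most $\|w(t)\|_{H^r}$. The same is true if the phase in the definition of $w$ is replaced by any real function of $\xi$, $t$ and $u_0$. Hence no phase correction can overcome the following obstructions.

\begin{theorem}\label{thm:2}
Consider \eqref{sch} on $\T$ or $\R$.

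\noindent{\rm(i)} Let $s>s_c$. The set of pairs $(u_0,t)$ such that $d_{s+a}(u_0,t)<\infty$ for some $a>a(s)$ is meagre in $H^s\times\R$.

\noindent{\rm(ii)} Let $0\le s\le s_c$ and $a>0$. For all sufficiently small $T,\delta>0$, the quantity $d_{s+a}(u_0,T)$ is unbounded on the set of $u_0\in H^\infty$ with $\|u_0\|_{H^s}\le\delta$.
\end{theorem}

On the torus the gain $2\alpha-1$ is exact for every individual solution, and not only for generic ones. For a result in this direction on the Benjamin--Ono equation, based on integrability, see \cite{gkt}.

\begin{theorem}\label{thm:3}
Consider \eqref{sch} on $\T$, with $u_0\in H^s$ for some $s>s_c$. If $w(t)\in H^{r+2\alpha-1}$ for all $t$ in a nonmeagre set, for instance an interval, then $u_0\in H^r$. Consequently, for $r\ge\frac\alpha2$,
$$
w\in C^0(\R;H^{r+2\alpha-1})\quad\Longleftrightarrow\quad u_0\in H^r .
$$
\end{theorem}

Above the energy level the growth in time can be made explicit. The first exponent below replaces the exponent $\max(1,\frac{s-\alpha}{2\alpha-1})$ of \cite[Theorem 1.4]{egt}. We do not claim that the powers of $t$ are optimal, and for $\alpha=1$ integrability gives better bounds on $u$.

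\begin{theorem}\label{thm:4}
Consider \eqref{sch} on $\T$ or $\R$, and let $s\ge\alpha$. With constants depending on $\|u_0\|_{H^s}$,
$$
\|u(t)\|_{H^s}\les\la t\ra^{\frac{s-\alpha}{2\alpha}},\qquad
\|w(t)\|_{H^{s+2\alpha-1}}\les\la t\ra^{1+\frac{s-\alpha}{2\alpha}} .
$$
\end{theorem}

On the torus we use a normal form transform, following \cite{bit,et,egt}. We apply it only when the four interacting frequencies are not all comparable. It then gains $2\alpha-1$ derivatives and an inverse derivative on one pair of factors. That pair can be estimated uniformly in time, and the remaining four factors need only the estimate that underlies the local theory. This avoids the counting argument behind the condition $s>\frac34-\frac\alpha2$ in \cite{egt}. The global bounds use the $I$-method with a correction term \cite{ckstt}, and its variant for high Sobolev norms \cite{soh}. For the defocusing periodic equation, global wellposedness was proved by this method in \cite{ms}. We give a direct argument that also covers the focusing sign and the line.

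Section 2 contains the notation, the bilinear estimates and the local theory. Local smoothing is proved in Section 3 on the torus and in Section 4 on the line. In Section 5 we obtain the global bounds and prove Theorems \ref{thm:1} and \ref{thm:4}. Theorems \ref{thm:2} and \ref{thm:3} are proved in Section 6.

\section{Notation and Preliminaries}

Fourier transforms are normalized by $f=\int\wh f(\xi)e^{i\xi x}d\xi$ and $u=\iint\widetilde u(\lambda,\xi)e^{i(\lambda t+\xi x)}d\lambda\,d\xi$. On $\T$, $d\xi$ is counting measure on $\Z$. We put $\la\xi\ra=(1+\xi^2)^{1/2}$, $\omega(\xi)=|\xi|^{2\alpha}$, $S(t)=e^{it(-\Delta)^\alpha}$, and
$$
\|f\|_{H^s}=\|\la\xi\ra^s\wh f\|_{L^2},\qquad
\|u\|_{X^{s,b}}=\|\la\xi\ra^s\la\lambda-\omega(\xi)\ra^b\widetilde u\|_{L^2}.
$$
Smooth data are data in $H^\infty$. For dyadic $N\ge2$, $\Pi_N$ is the projection to $N/2<|\xi|\le N$, and $\Pi_1$ is the projection to $|\xi|\le1$. We call $N$ the \emph{size} of these frequencies.

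Let $0<\eps\le\frac1{100}$, and set
$$
b=\tfrac12+\eps,\qquad b_0=\tfrac38+\eps,\qquad\theta=\tfrac12-8\eps .
$$
Fix $\eta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. We use the following standard facts, see \cite[Section 2.6]{tao} and \cite[Chapter 3]{etbook}. We have $X^{s,b}\subset C^0_tH^s_x$, and
$$
\|\eta S(t)f\|_{X^{s,b}}\les\|f\|_{H^s},\qquad
\Big\|\eta\int_0^tS(t-t')F\,dt'\Big\|_{X^{s,b}}\les\|F\|_{X^{s,b-1}} .
$$
For an interval $J$ with $|J|\le2$ and $-\frac12<b'\le b''<\frac12$, we have $\|\one_Ju\|_{X^{s,b'}}\les|J|^{b''-b'}\|u\|_{X^{s,b''}}$. In particular,
\begin{equation}\label{cut}
\|\one_Ju\|_{X^{s,b_0}}\les|J|^{\theta/4}\|u\|_{X^{s,b}},\qquad
\|\one_JF\|_{X^{s,b-1}}\les|J|^{\theta/4}\|F\|_{X^{s,-b_0}} .
\end{equation}

On the set $\xi_1-\xi_2+\xi_3-\xi_4=0$ we write
$$
m=\xi_1-\xi_4=\xi_2-\xi_3,\qquad n=\xi_3-\xi_4=\xi_2-\xi_1,\qquad K=\max_j|\xi_j|.
$$
For a multiplier $q$ on this set, define $\Lambda$ and the trilinear operator $\cT_q$ by
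$$
\Lambda(q;f_1,f_2,f_3,f_4)=\int q\,\wh f_1(\xi_1)\ol{\wh f_2(\xi_2)}\wh f_3(\xi_3)\ol{\wh f_4(\xi_4)}\,d\xi_1d\xi_2d\xi_3
=\int\wh{\cT_q(f_1,f_2,f_3)}\,\ol{\wh f_4}\,d\xi .
$$
Let $u^\sharp$ be the function with space-time Fourier transform $|\widetilde u|$. It has the same $X^{s,b}$ norms as $u$. If $|q|\le q'$, then Plancherel's theorem in $t$ gives
$$
\Big|\int_\R\Lambda(q;f_1,\dots,f_4)\,dt\Big|\le\int_\R\Lambda(q';f_1^\sharp,\dots,f_4^\sharp)\,dt .
$$
The same holds for forms in six functions. We refer to this step as \emph{majorization}.

For a function $\varphi$ whose derivative is locally absolutely continuous, put
\begin{equation}\label{double}
\Omega_\varphi=\varphi(\xi_1)-\varphi(\xi_2)+\varphi(\xi_3)-\varphi(\xi_4)=-\int_0^m\!\!\int_0^n\varphi''(\xi_4+x+y)\,dy\,dx ,
\end{equation}
and let $\Omega=\Omega_\omega$. The points $\xi_4+x+y$ lie in $[-K,K]$, where $\omega''\ges K^{2\alpha-2}$. This gives the following bound from \cite{det}.

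\begin{lemma}\label{lem:res}
If $mn\ne0$, then $|\Omega|\ges|m||n|K^{2\alpha-2}$.
\end{lemma}

The next lemma is proved by Bourgain's counting argument \cite{bou}. Closely related estimates appear in \cite{chkl,ms}.

\begin{lemma}\label{lem:bil}
Let $g=\Pi_Mg$. The $L^2$ norms below are taken in $(t,x)$.

\noindent{\rm(a)} For every $f$, $\|fg\|_{L^2}\les M^{s_c}\|f\|_{X^{0,b_0}}\|g\|_{X^{0,b_0}}$.

\noindent{\rm(b)} If $\K=\R$, $f=\Pi_Nf$ and $N\ge8M$, then $\|fg\|_{L^2}\les N^{\frac12-\alpha}\|f\|_{X^{0,b}}\|g\|_{X^{0,b}}$.

\noindent{\rm(c)} If $\K=\T$ or $\R$, $f=\Pi_Nf$ and $N\ge8M$, then
$$
\|fg\|_{L^2}\les\|f\|_{X^{0,b_0}}\|g\|_{X^{0,b_0}}+N^{\frac12-\alpha+8\eps}\|f\|_{X^{0,\frac12-\eps}}\|g\|_{X^{0,\frac12-\eps}} .
$$
\end{lemma}

\begin{proof}
Suppose first that $\la\lambda-\omega(\xi)\ra$ is at most $L_1$ on the support of $\widetilde f$ and at most $L_2$ on the support of $\widetilde g$. Let $L=\max(L_1,L_2)$. By the Cauchy--Schwarz inequality,
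$$
\|fg\|_{L^2}^2\les\min(L_1,L_2)\,\nu\,\|f\|_{L^2}^2\|g\|_{L^2}^2 .
$$
Here $\nu$ is the supremum over $\lambda,\xi$ of the measure of
$$
\{\zeta:\ |\zeta|\le M,\ |h(\zeta)-\lambda|\le2L\},\qquad h(\zeta)=\omega(\zeta)+\omega(\xi-\zeta).
$$
On $[-M,M]$ we have $h''\ges M^{2\alpha-2}$. So this set lies in two intervals of length $O(L^{1/2}M^{1-\alpha})$, and $\nu\les L^{1/2}M^{2s_c}$ for both Lebesgue and counting measure. Thus $\|fg\|_{L^2}\les M^{s_c}(L_1L_2)^{3/8}\|f\|_{L^2}\|g\|_{L^2}$. Summing over dyadic $L_1,L_2$ proves (a).

In (b) and (c) only $|\xi|\ge3N/8$ occurs. Then $|\xi-\zeta|\ge N/4\ge2|\zeta|$ on $[-M,M]$, so $|h'|\ges N^{2\alpha-1}$ there. The set therefore lies in an interval of length $O(\min(LN^{1-2\alpha},N))$. On $\R$ this gives $\nu\les LN^{1-2\alpha}$, and (b) follows. On either space it gives $\nu\les1+L^{1-8\eps}N^{1-2\alpha+16\eps}$. Hence
$$
(\min(L_1,L_2)\nu)^{1/2}\les(L_1L_2)^{1/4}+N^{\frac12-\alpha+8\eps}(L_1L_2)^{\frac12-2\eps},
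$$
and (c) follows.
\end{proof}

Let $\sigma>s_c$. Summing (a) over $M$ gives $\|fg\|_{L^2}\les\|f\|_{X^{0,b_0}}\|g\|_{X^{\sigma,b_0}}$. Therefore
\begin{equation}\label{quad}
\|g_1g_2g_3g_4\|_{L^1_{t,x}}\les\|g_1\|_{X^{0,b_0}}\|g_2\|_{X^{0,b_0}}\|g_3\|_{X^{\sigma,b_0}}\|g_4\|_{X^{\sigma,b_0}} .
\end{equation}

A \emph{weight} is a positive even function $W$, nondecreasing on $[0,\infty)$, with $W(2\xi+1)\le C_WW(\xi)$ for $\xi\ge0$. We use the same letter for the Fourier multiplier. We need the local theory in the following form.

\begin{lemma}\label{lem:lwp}
Let $\sigma>s_c$, $|q|\le1$, and let $W$ be a weight. There is $c_0>0$ such that, whenever $0<T\le1$, $T^\theta\|u_0\|_{H^\sigma}^2\le c_0$ and $Wu_0\in L^2$, the problem
$$
v_t=i(-\Delta)^\alpha v-i\mu\cT_q(v,v,v),\qquad v(0)=u_0,
$$
has a solution on $[-T,T]$ with an extension to $\R$ satisfying
\begin{gather*}
\|v\|_{X^{\sigma,b}}\les\|u_0\|_{H^\sigma},\qquad\|Wv\|_{X^{0,b}}\les\|Wu_0\|_{L^2},\\
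\|v-\eta S(t)u_0\|_{X^{\sigma,b}}\les T^\theta\|u_0\|_{H^\sigma}^3 .
\end{gather*}
The map $u_0\mapsto v$ is Lipschitz from $H^\sigma$ to $X^{\sigma,b}$ on this set of data. All constants depend on $W$ only through $C_W$.
\end{lemma}

\begin{proof}
We have $W(\xi_4)\les\sum_{j\le3}W(\xi_j)$. By duality, majorization and \eqref{quad},
$$
\|W\cT_q(f_1,f_2,f_3)\|_{X^{0,-b_0}}\les\sum_{j=1}^3\|Wf_j\|_{X^{0,b_0}}\prod_{i\ne j}\|f_i\|_{X^{\sigma,b_0}} .
$$
This holds in particular for $W=\la\xi\ra^\sigma$. With $I=[-T,T]$, consider the map
$$
v\mapsto\eta S(t)u_0-i\mu\eta\int_0^tS(t-t')\one_I\cT_q(\one_Iv,\one_Iv,\one_Iv)\,dt' .
$$
By \eqref{cut}, the four cutoffs produce a factor $T^\theta$. For small $c_0$ the map is therefore a contraction, in the $X^{\sigma,b}$ metric, of the closed set defined by the first two bounds. The remaining claims follow from the same estimate.
\end{proof}

Applying this argument on shorter intervals gives uniqueness in $X^{\sigma,b}$. It also shows that higher regularity persists as long as the $H^\sigma$ norm stays bounded. By \eqref{conserve}, smooth data thus give global smooth solutions. Every solution considered below is a limit of such solutions.

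\section{Fractional NLS on the Torus}

The reductions at the start of this section, and Proposition \ref{prop:bal}, apply on $\R$ as well. Let $v=e^{i\mu Pt}u$. By conservation of mass,
\begin{equation}\label{wick}
v_t=i(-\Delta)^\alpha v-i\mu(|v|^2-P)v=i(-\Delta)^\alpha v-i\mu\cT_{q_0}(v,v,v),
\end{equation}
where $q_0=1-\one_{m=0}-\one_{n=0}$. Note that $|q_0|\le1$, and that $q_0=1$ almost everywhere on $\R$.

Call a quadruple of frequencies \emph{balanced} if their sizes satisfy $\max N_j\le64\min N_j$. Let $q_1$ be the restriction of $q_0$ to the balanced quadruples, and let $q_2=q_0-q_1$. Then
\begin{equation}\label{split}
e^{i\mu Pt}w(t)=v(t)-S(t)u_0=-i\mu\big(D_1(t)+D_2(t)\big),
\end{equation}
where
$$
D_j(t)=\int_0^tS(t-t')\cT_{q_j}(v,v,v)\,dt' .
$$

In Sections 3 and 4 we assume $r\ge s>s_c$ and $|t|\le T\le1$, and $J$ is the interval between $0$ and $t$. We argue by duality. Given $h$ with compactly supported Fourier transform, put $z(t')=\eta(t')S(t'-t)h$. The pairing of $\int_0^tS(t-t')\cT_q(f_1,f_2,f_3)\,dt'$ with $h$ equals $\int_0^t\Lambda(q;f_1,f_2,f_3,z)\,dt'$.

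\begin{prop}\label{prop:bal}
On $\T$ and on $\R$,
$$
\Big\|\int_0^tS(t-t')\cT_{q_1}(f_1,f_2,f_3)\,dt'\Big\|_{H^{r+2s+\alpha-1}}\les T^\theta\|f_1\|_{X^{r,b}}\|f_2\|_{X^{s,b}}\|f_3\|_{X^{s,b}} .
$$
\end{prop}

\begin{proof}
Put $f_4=z$ and multiply all four functions by $\one_J$. Majorization, two applications of Lemma \ref{lem:bil}(a), and \eqref{cut} bound the pairing by a constant times
$$
T^\theta\sum_{N_1\sim N_2\sim N_3\sim N_4}N_4^{2s_c}\prod_{j=1}^4\|\Pi_{N_j}f_j\|_{X^{0,b}} .
$$
By the Cauchy--Schwarz inequality the sum is at most a constant times $\|f_1\|_{X^{r,b}}\|f_2\|_{X^{s,b}}\|f_3\|_{X^{s,b}}\|h\|_{H^{2s_c-2s-r}}$. Since $2s-2s_c=2s+\alpha-1$, this proves the claim.
\end{proof}

For the rest of this section $\K=\T$. Define
$$
Q(F,G)=\sum_{m\in\Z}\la m\ra^{-1}|\wh F(m)||\wh G(-m)| .
$$
This form is symmetric. By the H\"older and Hausdorff--Young inequalities,
\begin{equation}\label{Q}
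Q(F,G)\les_p\|F\|_{L^p}\|G\|_{L^1}\qquad\text{for every }p>1 .
\end{equation}
The following lemma controls all the terms produced by the normal form. It remains true if any of the factors are conjugated.

\begin{lemma}\label{lem:six}
Let $s>s_c$.

\noindent{\rm(a)} If two of $s_1,\dots,s_4$ are $0$ and the others equal $s$, then
$$Q(g_1g_2,g_3g_4)\les\prod_{j=1}^4\|g_j\|_{H^{s_j}}.$$

\noindent{\rm(b)} If two of $s_1,\dots,s_6$ are $0$ and the others equal $s$, then
$$
\int_\R Q(g_1g_2,g_3g_4g_5g_6)\,dt\les\prod_{j=1}^2\|g_j\|_{X^{s_j,b}}\prod_{j=3}^6\|g_j\|_{X^{s_j,b_0}} .
$$
\end{lemma}

\begin{proof}
Since $s>0$, Sobolev embedding shows that the product of an $H^s$ function and an $L^2$ function lies in $L^p$ for some $p>1$. Together with \eqref{Q} this gives (a).

For (b), suppose first that $s_1=s$ or $s_2=s$. Then $g_1g_2\in L^\infty_tL^p_x$ for some $p>1$. At least two of $s_3,\dots,s_6$ equal $s$, so $g_3g_4g_5g_6\in L^1_{t,x}$ by \eqref{quad}. Now apply \eqref{Q}.

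If $s_1=s_2=0$, then $g_1g_2\in L^\infty_tL^1_x$ and $s_3=\dots=s_6=s$. Lemma \ref{lem:bil}(a) and Bernstein's inequality give
$$
\|\Pi_Mg\|_{L^4_tL^{4p}_x}\les M^{\frac{s_c}2+\frac14-\frac1{4p}}\|\Pi_Mg\|_{X^{0,b_0}} .
$$
Thus $X^{s,b_0}\subset L^4_tL^{4p}_x$ for $p>1$ close to $1$, and $g_3g_4g_5g_6\in L^1_tL^p_x$. Apply \eqref{Q} with the two arguments exchanged.
\end{proof}

\begin{prop}\label{prop:torus}
Let $v\in X^{r,b}$ be a smooth solution of \eqref{wick} on $[-T,T]\times\T$. Then
$$
\|D_2(t)\|_{H^{r+2\alpha-1}}\les\|v\|_{X^{r,b}}\big(\|v\|_{X^{s,b}}^2+T^\theta\|v\|_{X^{s,b}}^4\big).
$$
\end{prop}

\begin{proof}
For an unbalanced quadruple we have $K>64$ and $\min|\xi_j|\le K/64$. Any two of the frequencies differ by at most $|m|+|n|$, so $\max(|m|,|n|)\ge K/4$. In particular $m$ and $n$ do not both vanish, and so $mn\ne0$ on the support of $q_2$. Put $\beta=q_2/\Omega$ on this support and $\beta=0$ elsewhere. By Lemma \ref{lem:res},
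\begin{equation}\label{beta}
|\beta|\les\frac{\la\xi_4\ra^{1-2\alpha}}{\min(\la m\ra,\la n\ra)} .
\end{equation}
Let $F=-i\mu\cT_{q_0}(v,v,v)$. On $J$ the function $z$ solves the linear equation. Differentiating $\Lambda(\beta;v,v,v,z)$ in time and using \eqref{wick}, we get
\begin{multline}\label{nf}
i\int_0^t\Lambda(q_2;v,v,v,z)\,dt'=\Lambda(\beta;v,v,v,z)\Big|_0^t\\
-\int_0^t\big[\Lambda(\beta;F,v,v,z)+\Lambda(\beta;v,F,v,z)+\Lambda(\beta;v,v,F,z)\big]\,dt' .
\end{multline}
Normalize $\|h\|_{H^{1-2\alpha-r}}=1$. We estimate the part of $\beta$ where $|m|\le|n|$. The other part is the same with the first and third arguments exchanged. The variable $m$ splits the four arguments into the pairs $\{1,4\}$ and $\{2,3\}$, which have total frequencies $m$ and $-m$.

In the boundary terms write
$$
\la\xi_4\ra^{1-2\alpha}\les\la\xi_4\ra^{1-2\alpha-r}\sum_{j\le3}\la\xi_j\ra^r,
$$
and replace all Fourier coefficients by their moduli. By \eqref{beta} we obtain three expressions of the type in Lemma \ref{lem:six}(a). The two $L^2$ factors come from $z$ and from the copy of $v$ that carries $\la\xi_j\ra^r$. So the boundary terms are $\les\|v\|_{X^{r,b}}\|v\|_{X^{s,b}}^2$.

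In each integral term, expand $F$. This gives a form in $z$ and five copies of $v$. One of the two pairs does not contain $F$, and it still consists of two factors. The other pair now consists of four factors. Multiply each of these four by $\one_J$, and extend the time integral to $\R$. Bound $\la\xi_4\ra^r$ by the sum of the corresponding weights of the five copies of $v$, and majorize using \eqref{beta} and $|q_0|\le1$. We obtain five expressions of the type in Lemma \ref{lem:six}(b), in which the cutoffs fall only on $g_3,\dots,g_6$. By \eqref{cut}, they are $\les T^\theta\|v\|_{X^{r,b}}\|v\|_{X^{s,b}}^4$.
\end{proof}

\section{Fractional NLS on the Real Line}

On the line no normal form is needed. Put
$$
a_2(s)=\min\big(2\alpha-1,\ s+\tfrac{3\alpha}2-1\big).
$$
The second entry is the mean of $2\alpha-1$ and $2s+\alpha-1$. Hence $a_2(s)\ge a(s)$, with strict inequality when $s<\frac\alpha2$.

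\begin{prop}\label{prop:line}
On $\R$ we have $\|D_2(t)\|_{H^{r+a_2(s)}}\les\|v\|_{X^{r,b}}\|v\|_{X^{s,b}}^2$.
\end{prop}

\begin{proof}
The pairing with $h$ is a sum over unbalanced sizes $N_1,\dots,N_4$. Each term is bounded by a constant times
\begin{equation}\label{term}
\iint|\Pi_{N_1}v|\,|\Pi_{N_2}v|\,|\Pi_{N_3}v|\,|\Pi_{N_4}z|\,dx\,dt' .
\end{equation}
The sharp time cutoff has disappeared here, because we took moduli in physical space. Let $M_1\ge\dots\ge M_4$ be the sizes in decreasing order. Then $M_1\ge128M_4$, and only terms with $M_2\ge M_1/4$ contribute. Let $A\ge B\ge C$ be $N_1,N_2,N_3$ in decreasing order. Then $A\sim M_1$ and $B\ge M_3$. We bound \eqref{term} by $\Gamma$ times the product of the four $X^{0,b}$ norms, where $\Gamma$ is as follows.

\noindent Case 1. $M_3\le M_2/8$. Apply Lemma \ref{lem:bil}(b) to the pairs $(M_1,M_3)$ and $(M_2,M_4)$. This gives $\Gamma\sim A^{1-2\alpha}$.

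\noindent Case 2. $M_3>M_2/8$. Apply Lemma \ref{lem:bil}(b) to $(M_1,M_4)$ and Lemma \ref{lem:bil}(a) to $(M_2,M_3)$. This gives $\Gamma\sim A^{\frac12-\alpha+s_c}=A^{1-\frac{3\alpha}2}$. In this case $B\sim A$.

In both cases $\sum_{B,C}\Gamma B^{-s}C^{-s}\les A^{-a_2(s)}$. Put $x_N=\|\Pi_Nv\|_{X^{r,b}}$ and $y_N=\|\Pi_Nh\|_{H^{-r-a_2(s)}}$. The pairing is then bounded by a constant times
$$
\|v\|_{X^{s,b}}^2\sum_{N_4\les A}\Big(\frac{N_4}A\Big)^{r+a_2(s)}x_Ay_{N_4}\les\|v\|_{X^{s,b}}^2\|x\|_{\ell^2}\|y\|_{\ell^2}. \qedhere
$$
\end{proof}

We can now state the local smoothing estimate on both spaces.

\begin{prop}\label{prop:local}
Let $r\ge s>s_c$. There is $c_0>0$ such that, if $u_0$ is smooth, $0<T\le1$ and $T^\theta\|u_0\|_{H^s}^2\le c_0$, then
$$
\sup_{|t|\le T}\|w(t)\|_{H^{r+a(s)}}\les\|u_0\|_{H^s}^2\|u_0\|_{H^r} .
$$
For $r=s$ this holds for all $u_0\in H^s$ with $T^\theta\|u_0\|_{H^s}^2\le c_0$, and $w\in C^0([-T,T];H^{s+a(s)})$.
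\end{prop}

\begin{proof}
Apply Lemma \ref{lem:lwp} with $q=q_0$, $\sigma=s$ and $W=\la\xi\ra^r$. The estimate follows from \eqref{split} and Propositions \ref{prop:bal}, \ref{prop:torus} and \ref{prop:line}.

Now let $r=s$. The term $D_1$, the term $D_2$ on $\R$, and the terms on the right of \eqref{nf} are multilinear in $v$. The proofs above bound them by the product of the $X^{s,b}$ norms of their arguments, whether or not these arguments coincide. Hence $u_0\mapsto v-S(t)u_0$ is Lipschitz from $H^s$ to $C^0([-T,T];H^{s+a(s)})$ on the smooth data in question. The last claim follows on approximating $u_0$ by its frequency truncations.
\end{proof}

\section{Global Bounds}

In this section $u$ is a smooth solution of \eqref{sch} on $\T$ or $\R$, and constants may depend on an upper bound for $\|u_0\|_{H^s}$. Since $\ol{u(-t)}$ is also a solution, we consider only $t\ge0$.

Given $s>0$, fix an even function $p_1$, smooth and increasing on $(0,\infty)$, equal to $|\xi|^{2\alpha}$ for $|\xi|\le1$ and to $|\xi|^{2s}$ for $|\xi|\ge2$. For a large dyadic $N$ put
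$$
p(\xi)=N^{2\alpha}p_1(\xi/N),\qquad\rho(M)=\max(1,M/N).
$$
Define $\gamma=\Omega_p/\Omega$ if $mn\ne0$, and $\gamma=\one_{K\le N}$ if $mn=0$. Then $\gamma\Omega=\Omega_p$ everywhere, and $\gamma=1$ when $K\le N$.

\begin{lemma}\label{lem:gamma}
We have $|\gamma|\les\rho(K)^{\max(2s,1)-2\alpha}$.
\end{lemma}

\begin{proof}
We may assume $K>N$ and $0<|m|\le|n|$. If $|n|\ge K/4$, then $|\Omega|\ges|m|K^{2\alpha-1}$ and
$$
|\Omega_p|\le2|m|\sup_{|\xi|\le K}|p'(\xi)|\les|m|N^{2\alpha-1}(K/N)^{\max(2s-1,0)} .
$$
If $|n|<K/4$, the points in \eqref{double} have modulus between $K/2$ and $K$. So $|\Omega_p|\les|mn|N^{2\alpha-2s}K^{2s-2}$, and we conclude by Lemma \ref{lem:res}.
\end{proof}

The modified energy is the real quantity
$$
\cE=\cE_0-\frac\mu2\Lambda(\gamma;u,u,u,u),\qquad\cE_0=\int p\,|\wh u|^2d\xi .
$$
Symmetrization gives $\cE_0'=\frac{i\mu}2\Lambda(\Omega_p;u,u,u,u)$. The linear part of the equation contributes $i\Lambda(\gamma\Omega;u,u,u,u)$ to the derivative of $\Lambda(\gamma;u,u,u,u)$. The quartic terms therefore cancel, and $\cE'=\cM(u)$. Here $\cM(u)$ is the sum of the four sextic forms obtained by substituting $-i\mu|u|^2u$ for one argument of $-\frac\mu2\Lambda(\gamma;u,u,u,u)$.

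If $\wh f$ is supported in $|\xi|\le N/4$, then $\gamma=1$ throughout $\cM(f)$. In that case $\cM(f)$ is a multiple of $\operatorname{Re}\int i|f|^6dx=0$. So in $\cM(u)$ we may discard the region where all six frequencies are at most $N/4$ in modulus.

\begin{prop}\label{prop:global}
Let $s_c<s<\frac12$. Then $\|u(t)\|_{H^s}\les\la t\ra^\kappa$ for some $\kappa=\kappa(\alpha,s)$.
\end{prop}

\begin{proof}
Put $N_0=N^{1-s/\alpha}$ and $Y=N_0^{2\alpha}=N^{2\alpha-2s}$. Since $p\les Y\la\xi\ra^{2s}$, we have $\cE_0(0)\le C_0Y$ with $C_0\ge1$ independent of $N$. Suppose that $\cE_0\le3C_0Y$ on $[0,T]$. We will show that $\cE_0\le2C_0Y$ on this interval, provided $N\ge C\la T\ra^{1/\delta}$ for suitable constants $C,\delta>0$.

The function $W=(1+p/Y)^{1/2}$ is a weight with $C_W$ independent of $N$. By conservation of mass, $\|Wu(t)\|_{L^2}\les1$ on $[0,T]$. Let $e_M=1/W(M)$. Then $e_M\sim1$ for $M\le N_0$, $e_M\sim(N_0/M)^\alpha$ for $N_0\le M\le N$, and $e_M\sim M^{-s}$ for $M\ges N$. Using $\alpha>\frac12$ and $N^{1-2s}\le N_0$, we get
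\begin{equation}\label{env}
e_M\les\rho(M)^{-s},\qquad M^{1/2}e_M\les N_0^{1/2}\rho(M)^{\frac12-s} .
\end{equation}
We also have $\|u(t)\|_{H^\sigma}\les N_0^\sigma$ for $0\le\sigma\le s$.

\smallskip\noindent\emph{The correction term.}
Decompose the four arguments dyadically. The two largest sizes are comparable, say to $M$. Estimate the corresponding Fourier transforms in $L^2$ and the other two in $L^1$. By Lemma \ref{lem:gamma} and \eqref{env},
\begin{equation}\label{corr}
|\Lambda(\gamma;u,u,u,u)|\les N_0\sum_M\rho(M)^{2-2\alpha-4s}\log^2(2M)\les N_0\log^3N,
\end{equation}
since $2-2\alpha-4s=4(s_c-s)<0$. As $2\alpha>1$, this is $o(Y)$ when $N\to\infty$.

\smallskip\noindent\emph{The increment on a short interval.}
Take $\eps$ so small that $17\eps<2(s-s_c)$. Let $\sigma=s_c+\eps$ and $\tau=c_1N_0^{-2\sigma/\theta}$, with $c_1>0$ small. Let $J\subset[0,T]$ be an interval of length at most $\tau$. By Lemma \ref{lem:lwp}, $u|_J$ has an extension, again denoted $u$, with $\|\Pi_Mu\|_{X^{0,b}}\les e_M$. Put $U_M=(\one_J\Pi_Mu)^\sharp$. Then
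$$
\|U_M\|_{X^{0,b_0}}\les\tau^{\theta/4}e_M,\qquad\|U_M\|_{X^{0,\frac12-\eps}}\les e_M,\qquad\|(\Pi_Mu)^\sharp\|_{L^\infty_{t,x}}\les M^{1/2}e_M .
$$
Let $Z=N_0^{-s_c}+N^{\frac12-\alpha}$, and note that $\tau^{\theta/2}\le Z$. For $M'\ges N$ and $M\le M'$ we have
\begin{equation}\label{pair}
\|U_{M'}U_M\|_{L^2}\les Z\,(M')^{8\eps-s}\rho(M)^{s_c-s} .
\end{equation}
Indeed, if $M\le M'/8$ this follows from Lemma \ref{lem:bil}(c) and \eqref{env}. Otherwise $M\ges N$, so $M^{s_c}e_M\les\rho(M)^{s_c-s}$, and it follows from Lemma \ref{lem:bil}(a).

Consider a dyadic piece of $\int_J\cM(u)\,dt$ with sizes $M_1\ge\dots\ge M_6$. We may assume $M_2\sim M_1\ges N$. Three of the six frequencies are arguments of $\gamma$, and one of these three has size at least $M_4$. So $|\gamma|\les\rho(M_4)^{1-2\alpha}$. Put $\one_J$ on the four factors of largest size, and majorize. Apply \eqref{pair} to $(M_1,M_3)$ and $(M_2,M_4)$, and estimate the last two factors in $L^\infty$ using \eqref{env}. The piece is bounded by a constant times
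$$
\rho(M_4)^{1-2\alpha}\cdot Z^2M_1^{16\eps-2s}\rho(M_4)^{2s_c-2s}\cdot N_0\,\rho(M_4)^{1-2s} .
$$
The total power of $\rho(M_4)$ is $6s_c-4s\le2s_c$, so this is at most $N_0Z^2M_1^{16\eps-2s}\rho(M_1)^{2s_c}$. There are $O(\log^4M_1)$ pieces for each $M_1$. Summing,
$$
\Big|\int_J\cM(u)\,dt\Big|\les N_0Z^2N^{17\eps-2s} .
$$

\smallskip\noindent\emph{Conclusion.}
The interval $[0,T]$ is a union of $O(\la T\ra/\tau)$ such intervals, and $1/\tau\les N_0^{2-2\alpha}N^{O(\eps)}$. Hence, for $0\le t\le T$,
$$
|\cE(t)-\cE(0)|\les\la T\ra\,YN^{O(\eps)}\big(N^{-2\alpha}N_0^{2-\alpha}+N^{1-4\alpha}N_0^{3-2\alpha}\big).
$$
Since $s>s_c$, we have $N_0\le N^{(3\alpha-1)/(2\alpha)}$. The expression in parentheses is therefore at most
$$
N^{-\frac{7\alpha^2-7\alpha+2}{2\alpha}}+N^{-\frac{(2\alpha-1)(7\alpha-3)}{2\alpha}} .
$$
Both exponents are negative for $\alpha>\frac12$. Fixing $\eps$ small enough, we obtain $|\cE(t)-\cE(0)|\les\la T\ra N^{-\delta}Y$ for some $\delta>0$. Together with \eqref{corr}, this gives $\cE_0\le2C_0Y$ on $[0,T]$ when $N\ge C\la T\ra^{1/\delta}$.

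Given $T$, choose the least such $N$. By continuity, $\cE_0\le2C_0Y$ on all of $[0,T]$. Thus $\|u(T)\|_{H^s}\les N_0^s\les\la T\ra^{s/\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The local estimate is Proposition \ref{prop:local}. For a smooth solution put $A_r(t)=\sup_{0\le t'\le t}\|u(t')\|_{H^r}$. For a partition $(t_j)$ of $[0,t]$,
$$
v(t)-S(t)u_0=\sum_jS(t-t_{j+1})\big[v(t_{j+1})-S(t_{j+1}-t_j)v(t_j)\big].
$$
Let $r\ge\sigma>s_c$. Take steps of length comparable to $(1+A_\sigma(t))^{-2/\theta}$, and apply Proposition \ref{prop:local} on each step. We get
\begin{equation}\label{tele}
\|w(t)\|_{H^{r+a(\sigma)}}\les\la t\ra\big(1+A_\sigma(t)\big)^{2+2/\theta}A_r(t).
\end{equation}

Fix $\sigma\in(s_c,\min(s,\frac12))$. By Proposition \ref{prop:global}, $A_\sigma$ grows at most polynomially. If $A_r$ does so for some $r\in[\sigma,s)$, then by \eqref{tele} so does $A_{r'}$ with $r'=\min(s,r+a(\sigma))$. After finitely many steps we have a polynomial bound for $A_s$. Now \eqref{tele} with $r=\sigma=s$ gives the bound for $w$.

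All constants depend on the data only through $\|u_0\|_{H^s}$. For general $u_0\in H^s$, approximate by smooth data. On a bounded time interval their local existence times are bounded below. So Lemma \ref{lem:lwp} shows that the solutions converge in $C^0_tH^s_x$ there, and the bounds pass to the limit. Continuity of $w$ in $H^{s+a(s)}$ follows from Proposition \ref{prop:local} and the telescoping identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
We may assume that $u$ is smooth. By \eqref{conserve}, $\|\wh u(t)\|_{L^1}\les\|u(t)\|_{H^\alpha}\les1$. Let $\xi^*,\xi^{**}$ be the two frequencies of largest modulus in a term of $\Lambda(\gamma;u,u,u,u)$ or $\cM(u)$. Their moduli are comparable, and $K\les|\xi^*|$. If $|\xi^*|>N/4$, Lemma \ref{lem:gamma} gives
$$
|\gamma|\les(|\xi^*|/N)^{2s-2\alpha}\les N^{-2\alpha}p(\xi^*)^{1/2}p(\xi^{**})^{1/2} .
$$
By Young's inequality,
$$
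|\cE-\cE_0|\les1+N^{-2\alpha}\cE_0,\qquad|\cE'|\les N^{-2\alpha}\cE_0 .
$$
Also $\cE_0(0)\les1$, since $p\les\la\xi\ra^{2s}$. For large $N$, Gronwall's inequality yields $\cE_0(t)\les1$ for $t\le N^{2\alpha}$. Since $\la\xi\ra^{2s}\les1+N^{2s-2\alpha}p(\xi)$, we get $\|u(t)\|_{H^s}\les N^{s-\alpha}$ for these $t$. Choosing $N\sim\la t\ra^{1/(2\alpha)}$ proves the first bound. The second follows from \eqref{tele} with $\sigma=\alpha$ and $r=s$.
\end{proof}

\section{Optimality}

The constraint $a\le2s+\alpha-1$ comes from data whose frequencies lie in an interval of length about $N^{1-\alpha}$ near $N$. Such data were used in \cite{chkl,ms} to test the trilinear estimate of the local theory.

\begin{lemma}\label{lem:block}
There is $c_2>0$ with the following property. Let $1\le L\le N$ be integers, and let $T>0$ satisfy $TL^2N^{2\alpha-2}\le c_2$. Let $\wh g=A\one_{[N,N+2L]}$ with $A>0$, and let $E=(N+2L,N+3L]$. Then
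$$
\Phi=\int_0^TS(T-t)\big(|S(t)g|^2S(t)g\big)\,dt\quad\text{satisfies}\quad\|\wh\Phi\|_{L^2(E)}\ges TL\|g\|_{L^2}^3 .
$$
\end{lemma}

\begin{proof}
For $\xi_4\in E$, the set of $(\xi_1,\xi_2,\xi_3)\in[N,N+2L]^3$ with $\xi_1-\xi_2+\xi_3=\xi_4$ has measure $\ges L^2$. By \eqref{double}, $T|\Omega|\le1$ on this set if $c_2$ is small. Hence $\operatorname{Re}\int_0^Te^{it\Omega}dt\ges T$, and $|\wh\Phi|\ges TA^3L^2$ on $E$. It remains to note that $\|g\|_{L^2}\sim AL^{1/2}$.
\end{proof}

We will also use the norm $\|f\|_{\mathcal A}=\|\wh f\|_{L^1}$. It is an algebra norm, it dominates the $L^\infty$ norm, and it is preserved by $S(t)$.

\begin{prop}\label{prop:unb}
Let $s>s_c$, $a>a(s)$ and $\tau>0$, and let $B\subset H^s$ be open and nonempty. Then $d_{s+a}$ is unbounded on $B\times(0,\tau)$.
\end{prop}

\begin{proof}
Choose $\phi\in B$ such that $\wh\phi$ is bounded with compact support and $|\phi|$ is not constant. Such functions are dense in $H^s$. We take $u_0=\phi+g$, where $g$ has frequencies near a large integer $N$ and $\|g\|_{H^s}=\delta$. Here $\delta\le1$ is fixed and so small that $u_0\in B$. Constants may depend on $\phi$, and $o(1)$ refers to $N\to\infty$.

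\smallskip\noindent Case 1. $s<\frac\alpha2$, so that $a(s)=2s+\alpha-1$.
Let $T<\min(\tau,c_2)$ be small enough for Lemma \ref{lem:lwp} to apply to all such $u_0$. Take $g$ and $E$ as in Lemma \ref{lem:block}, with $L=\lfloor(c_2/T)^{1/2}N^{1-\alpha}\rfloor$. For large $N$, $\wh u_0$ vanishes on $E$, so $|\wh u(T)|=|\wh D_1(T)+\wh D_2(T)|$ there.

By Propositions \ref{prop:torus} and \ref{prop:line}, $D_2(T)$ is bounded in $H^{s+a_2(s)}$, and $a_2(s)>a(s)$. By Lemma \ref{lem:lwp} and Proposition \ref{prop:bal}, replacing $v$ by $\eta S(t)u_0$ in $D_1(T)$ causes an error $O(T^{2\theta})$ in $H^{s+a(s)}$. After this replacement $\wh D_1(T)=\wh\Phi$ on $E$ for large $N$. Indeed, $\phi$ takes no part in balanced interactions at frequency $N$, and $q_1=1$ on the interactions of $g$ with output in $E$. Lemma \ref{lem:block} now gives
$$
N^{s+a(s)}\|\wh u(T)\|_{L^2(E)}\ge c\,\delta^3T^{1/2}-CT^{2\theta}-o(1),
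$$
with $c,C>0$ independent of $T$ and $N$. Since $2\theta>\frac12$, we can fix $T$ so that $c\delta^3T^{1/2}>CT^{2\theta}$. Then $d_{s+a}(u_0,T)\ges N^{a-a(s)}\to\infty$.

\smallskip\noindent Case 2. $s\ge\frac\alpha2$, so that $a(s)=2\alpha-1$.
Choose $\ell\ne0$ with $\wh{|\phi|^2}(\ell)\ne0$. On $\T$ let $\psi=1$ and $E=\{\ell\}$. On $\R$ let $\wh\psi=\one_{[-\delta_1,\delta_1]}$ and $E=[\ell-\delta_1,\ell+\delta_1]$, with $\delta_1>0$ small. In both cases $\wh\psi=0$ on $E$, while $\wh{|\phi|^2\psi}$ does not vanish on $E$. Let $g$ be a multiple of $e^{iNx}\psi$, and let $T=N^{1-2\alpha}/\log N$. Then $\|g\|_{L^2}\sim\delta N^{-s}$, $\|g\|_{\mathcal A}=o(1)$ and $T=o(1)$.

Let $U$ be the solution with datum $\phi$, and put $y=u-U$. By Duhamel's formula and Gronwall's inequality, uniformly for $0\le t\le T$,
$$
\|U-\phi\|_{\mathcal A}+\|y\|_{\mathcal A}=o(1),\qquad\|y-S(t)g\|_{L^2}\les T\|g\|_{L^2} .
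$$
For $\xi=N+O(1)$ we have $T|\omega(\xi)-\omega(N)|=o(1)$. Therefore
$$
|u|^2u-|U|^2U=2e^{it\omega(N)}|\phi|^2g+e^{-it\omega(N)}\phi^2\,\ol g+R,\qquad\|R\|_{L^2}=o(\|g\|_{L^2}).
$$
The second term has frequencies near $-N$, and $\wh g=0$ on $N+E$. So in $L^2(N+E)$,
$$
\wh y(T)=-2i\mu Te^{iT\omega(N)}\wh{|\phi|^2g}+o(T\|g\|_{L^2}),
$$
and the norm of this is $\ges T\|g\|_{L^2}$. Since $U$ is smooth, $\|\wh U(T)\|_{L^2(N+E)}=O(N^{-s-2})$, which is negligible. As $\wh u_0=0$ on $N+E$, we conclude that $d_{s+a}(u_0,T)\ges\delta N^{a-a(s)}/\log N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(i) The map $(u_0,t)\mapsto u(t)$ is continuous from $H^s\times\R$ to $H^s$, and for fixed $t$ it is a homeomorphism of $H^s$. So $d_{s+a}$ is lower semicontinuous, and the sets $\{d_{s+a}\le k\}$ are closed. Let $a>a(s)$, and suppose that such a set contains $B_0\times(t_0-\tau,t_0+\tau)$, with $B_0$ open and nonempty. Let $B$ be the image of $B_0$ under the flow at time $t_0$. By the triangle inequality $d_{s+a}\le2k$ on $B\times(0,\tau)$, which contradicts Proposition \ref{prop:unb}. Thus these sets are nowhere dense. Take their union over $k\in\mathbb N$ and rational $a>a(s)$.

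(ii) Take $u_0=g$ as in Lemma \ref{lem:block}, with $L=\lfloor N^{2s}\rfloor$ and $\|g\|_{H^s}=\delta$. The lemma applies for $T\le c_2$, because $s\le s_c$. We have $\|g\|_{\mathcal A}\sim L^{1/2}\|g\|_{L^2}\sim\delta$. For small $T$ and $\delta$, Duhamel's formula gives $\|u(t)\|_{\mathcal A}\les\delta$ and $\|u(t)-S(t)g\|_{L^2}\les T\delta^2\|g\|_{L^2}$ on $[0,T]$. Using the formula once more,
$$
\|u(T)-S(T)g+i\mu\Phi\|_{L^2}\les T^2\delta^4\|g\|_{L^2} .
$$
On the other hand, $\|\wh\Phi\|_{L^2(E)}\ges T\delta^2\|g\|_{L^2}$ and $\wh g=0$ on $E$. Hence $d_{s+a}(g,T)\ges T\delta^3N^a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We may assume $r>s$ and $u_0\ne0$. Let $y=v-S(t)u_0=e^{i\mu Pt}w$. The sets $\{t:\|y(t)\|_{H^{r+2\alpha-1}}\le k\}$ are closed and their union is nonmeagre. So $y$ is bounded in $H^{r+2\alpha-1}$ on some bounded open interval $J$.

Suppose first that $|v(t)|$ is independent of $x$ for all $t\in J$. Then $|v|^2=P/2$ there. By \eqref{wick}, for $t,t_0\in J$,
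$$
S(-t)y(t)-S(-t_0)y(t_0)=\big(e^{i\mu P(t-t_0)/2}-1\big)S(-t_0)v(t_0).
$$
Hence $v(t_0)\in H^r$, and $u_0=S(-t_0)(v(t_0)-y(t_0))\in H^r$.

Otherwise there is $\ell\ne0$ such that the continuous function $V(t)=\wh{|v|^2}(t,\ell)$ does not vanish identically on $J$. Choose $\chi\in C_c^\infty(J)$ with $c_\ell=\int\chi V\,dt\ne0$. Define $G$ by
$$
\wh G(k)=\int\chi(t)e^{-it\omega(k)}\wh{|v|^2v}(t,k+\ell)\,dt,\qquad k\in\Z .
$$
We compute $G$ in two ways. By \eqref{wick},
$$
-i\mu\wh{|v|^2v}=(\partial_t-i\omega-i\mu P)\wh y-i\mu Pe^{it\omega}\wh u_0 .
$$
For large $|k|$ we have $|\omega(k+\ell)-\omega(k)|\sim|k|^{2\alpha-1}$. So the last term contributes a rapidly decreasing sequence to $\wh G$. After an integration by parts, the first term contributes $O(\la k\ra^{2\alpha-1}\int_J|\wh y(t,k+\ell)|\,dt)$. Therefore $G\in H^r$.

Next write $\wh{|v|^2v}(k+\ell)$ as a sum over $k_1-k_2+k_3=k+\ell$. The terms with $k_1=k$ add up to $V\wh v(k)$, and so do those with $k_3=k$. Thus
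\begin{equation}\label{G}
G=2c_\ell u_0+2\int\chi V\,S(-t)y\,dt+G_1,
\end{equation}
where $G_1$ is defined like $G$, with the factor $q=1-\one_{k_1=k}-\one_{k_3=k}$ inserted in the sum. The integral in \eqref{G} lies in $H^r$. Fix $\sigma\in(s_c,s)$, and put $\nu=\frac{2\alpha-1}4$ and $\delta=\nu\min(s-\sigma,\frac12)$. We claim that
\begin{equation}\label{boot}
u_0\in H^{s'},\ s'\ge s\quad\Longrightarrow\quad G_1\in H^{s'+\delta} .
\end{equation}
Given this, \eqref{G} shows that $u_0\in H^{\min(r,s'+\delta)}$, and finitely many iterations give $u_0\in H^r$.

To prove \eqref{boot}, note that $v|_J$ extends to an element of $X^{s',b}$, by Theorem \ref{thm:1}, Lemma \ref{lem:lwp} and a partition of unity. Pair $G_1$ with $h$, where $\|h\|_{H^{-s'-\delta}}=1$. This gives a space-time form in three copies of $v$ and $z=\ol\chi S(t)h$. Let $k^*$ and $k^{**}$ be the two of $k_1,k_2,k_3$ of largest modulus, with $|k^*|\ge|k^{**}|$. Let $\mathcal L$ be the largest of the four modulations $\la\lambda-\omega\ra$. On the support of $q$ we have
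\begin{equation}\label{mod}
\la k\ra^{s'+\delta}\les\la k^*\ra^{s'}\big(\la k^{**}\ra^{s-\sigma}+\mathcal L^{1/8}\big).
\end{equation}
Since $\la k\ra\les\la k^*\ra$, this is clear if $k$ is bounded or if $|k^{**}|\ge|k|^\nu$. Suppose that $|k|$ is large and $|k^{**}|<|k|^\nu$. If $k^*=k_2$, then
$$
\mathcal L\ges|\omega(k_1)-\omega(k_2)+\omega(k_3)-\omega(k)|\ges|k|^{2\alpha}.
$$
If $k^*=k_1$, then $k_3\ne k$, so $q\ne0$ forces $k_1\ne k$. As $k_1=k+O(|k|^\nu)$, we get $|\omega(k_1)-\omega(k)|\ges|k|^{2\alpha-1}$. The other two terms are $O(|k|^{2\alpha\nu})$, and $2\alpha\nu<2\alpha-1$. Hence $\mathcal L\ges|k|^{2\alpha-1}$. The case $k^*=k_3$ is symmetric. Since $\delta\le\frac{2\alpha-1}8$, this proves \eqref{mod}.

Finally, majorize using \eqref{mod}, and recall that $b-b_0=\frac18$. We obtain finitely many integrals $\iint e^{-i\ell x}g_1\ol{g_2}g_3\ol{g_4}\,dx\,dt$, with two factors bounded in $X^{0,b_0}$ and two in $X^{\sigma,b_0}$. They are bounded by \eqref{quad}, which proves \eqref{boot}.

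The last assertion of the theorem follows by combining what we have just proved with Theorem \ref{thm:1}, since $a(r)=2\alpha-1$ for $r\ge\frac\alpha2$.
\end{proof}

\end{document}
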